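\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Sharp bounds for equivalent norms on the sphere and on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E\subset\S^d$ fill a proportion $\rho$ of every cap of radius $r/L$.
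We show that the $L^p$ norm of a polynomial of degree $L$ is at most
$(C_\eta/\rho)^{(1+\eta)2r/\pi+1/p}$ times its $L^p$ norm on $E$, for every
$\eta>0$, and that $2/\pi$ cannot be lowered. For sums of eigenfunctions on a
compact manifold, an arbitrary doubling measure and $0<p\le\infty$, we obtain
the bound $(C/\rho)^{Cr}$, whose form is optimal for each manifold and each
measure. This characterizes the Logvinenko-Sereda sequences for all
$0<p<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

A function with bounded spectrum is controlled by its values on any set that
is evenly spread. This is the theorem of Logvinenko and Sereda \cite{LS}, which
Kovrijkine \cite{K} put in the following quantitative form.

\begin{theorem*}[Logvinenko-Sereda, Kovrijkine]
Let $1\le p\le\infty$ and $r\ge1$. If $|E\cap B|\ge\rho|B|$ for all balls
$B\subset\R^d$ of radius $r/L$, then
\[
\|f\|_{L^p(\R^d)}\le (C/\rho)^{Cr}\|f\|_{L^p(E)}
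\]
for all $f\in L^p(\R^d)$ with spectrum in $\{|\xi|\le L\}$, where $C=C(d)$.
\end{theorem*}

Marzo and Ortega-Cerd\`a \cite{MO} proved that the same density condition
characterizes the comparison of norms for polynomials on $\S^d$, for any
doubling measure and $1\le p<\infty$. Their argument is by compactness and
gives no value for the constant. Our aim is to find its true size, and to
extend their theorem to all compact manifolds and all $p>0$.

For the surface measure $\sigma$ the answer is the following.

\begin{theorem*}
Let $0<p\le\infty$, $\eta>0$ and $1\le r\le\pi L$. If
$\sigma(E\cap B)\ge\rho\,\sigma(B)$ for all caps $B\subset\S^d$ of radius
$r/L$, then every polynomial $Q$ of degree at most $L$ satisfies
\begin{equation}\label{intro}
\|Q\|_{L^p(\S^d)}\le
\Bigl(\frac C\rho\Bigr)^{(1+\eta)\frac{2r}{\pi}+\frac1p}\|Q\|_{L^p(E)},
\end{equation}
with $C=C(d,p,\eta)$. The number $2/\pi$ is the smallest possible, in every
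dimension.
\end{theorem*}

The full statements are Theorems~\ref{main} and~\ref{sharp} below. One
consequence is an explicit uncertainty principle. Let $P_L$ be the orthogonal
projection of $L^2(\S^d)$ onto the polynomials of degree at most $L$.

\begin{corollary}
For $E$ as above and every $f\in L^2(\S^d)$,
\[
\|f\|_{2}\le (C/\rho)^{(1+\eta)\frac{2r}\pi+\frac12}
\bigl(\|f\|_{L^2(E)}+\|f-P_Lf\|_2\bigr).
\]
\end{corollary}

It suffices to apply \eqref{intro} to $P_Lf$ and use the triangle inequality.

\subsection{Preliminaries and Statements}

Let $M$ be a smooth, compact, connected Riemannian manifold of dimension $d$,
with distance $d(x,y)$ and balls $B(x,R)$. If it has a boundary, we impose the
Dirichlet or the Neumann condition. Let $(\varphi_j)_{j\ge1}$ be a real
orthonormal basis with $-\Delta\varphi_j=\lambda_j^2\varphi_j$ and
$0\le\lambda_1\le\lambda_2\le\cdots$. For $L\ge\max(1,\lambda_1)$ put
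\[
\E_L=\operatorname{span}\{\varphi_j:\lambda_j\le L\}.
\]
On $\S^d$ the space $\Pi_L$ of polynomials of degree at most $L$ satisfies
$\E_L\subset\Pi_L\subset\E_{L+d}$, and both theorems below hold equally for
$\Pi_L$. We work with real functions, which changes the constants only by a
factor depending on $p$.

A nonzero finite Borel measure $\mu$ is \emph{doubling} if
$\mu(B(x,2s))\le D\mu(B(x,s))$ for all $x$ and $s$. Then, for some
$\gamma=\gamma(D)\ge1$,
\begin{equation}\label{doubling}
\mu(B(x,s))\le C(s/s')^\gamma\mu(B(x,s')),\qquad 0<s'\le s.
\end{equation}
Unless otherwise indicated, $C$ and $c$ are large and small positive constants
that depend only on $M$, $p$ and $D$.

\begin{definition}
A Borel set $E\subset M$ is \emph{$(R,\rho)$-dense} if
$\mu(E\cap B(x,R))\ge\rho\,\mu(B(x,R))$ for all $x\in M$. A family $\{E_L\}$ is
\emph{$\mu$-relatively dense} if there are $r,\rho>0$ such that each $E_L$ is
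$(r/L,\rho)$-dense.
\end{definition}

\begin{definition}
Let $K_p(E,L)$ be the least $K$ such that
\[
\|f\|_{L^p(M,\mu)}\le K\|f\|_{L^p(E,\mu)},\qquad f\in\E_L,
\]
and let $\K_p(L,r,\rho)$ be the supremum of $K_p(E,L)$ over all
$(r/L,\rho)$-dense sets. A family $\{E_L\}$ is
\emph{$L^p(\mu)$-Logvinenko-Sereda} if $\sup_LK_p(E_L,L)<\infty$.
\end{definition}

\begin{theorem}\label{main}
Let $\mu$ be a doubling measure on $M$ and let $0<p\le\infty$.
\begin{enumerate}
\item[(a)] If $p<\infty$ and $K_p(E,L)\le K$, then $E$ is
$(r/L,c\,r^{-\gamma-1})$-dense with $r=CK^p$.
\item[(b)] $\K_p(L,r,\rho)\le(C/\rho)^{Cr}$ for all $r\ge1$ and $0<\rho\le1$.
\item[(c)] $\K_p(L,r,\rho)\ge(c/\rho)^{cr}$ for $C\le r\le cL$ and
$0<\rho\le c$.
\end{enumerate}
In particular, for $0<p<\infty$ a family is $L^p(\mu)$-Logvinenko-Sereda if and
only if it is $\mu$-relatively dense.
\end{theorem}

For the volume measure we can identify the constant in the exponent.

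\begin{theorem}\label{sharp}
Let $\mu$ be the Riemannian volume, $0<p\le\infty$ and $0<\eta<1$. There is
$C=C(M,p,\eta)$ with the following properties.
\begin{enumerate}
\item[(a)] If $M=\S^d$, $1\le r\le\pi L$ and $0<\rho\le1$, then
\[
\K_p(L,r,\rho)\le(C/\rho)^{(1+\eta)\frac{2r}\pi+\frac1p}.
\]
\item[(b)] If $M=\S^d$, $1\le r\le L/C$ and $0<\rho\le1/C$, then
\[
\K_p(L,r,\rho)\ge(C\rho)^{-\lfloor(1-\eta)\frac{2r}\pi\rfloor-\frac1p}.
\]
\item[(c)] On any $M$, for $r\ge1$ and $0<\rho\le1/C$, both bounds hold as soon
as $L\ge L_0(M,p,\eta,r,\rho)$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not know whether $\eta$ can be removed in (a). For a fixed $r$, the power
of $1/\rho$ is determined up to the rounding in (b). For $p=\infty$ density is
not necessary, as observed in \cite{MO}.
\end{remark}

The last assertion of Theorem~\ref{main} is the main theorem of \cite{MO} when
$M=\S^d$ and $p\ge1$. On other manifolds it was known for the volume measure.
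Ortega-Cerd\`a and Pridhnani \cite{OP} treated $p=2$ without boundary. Wang, Xu
and Zhang \cite{WXZ} treated $1<p<\infty$ with or without boundary, and left
sufficiency open at $p=1$. These results do not estimate the constant. Bounds
$e^{CL}$ for sets that are dense at a fixed scale are in \cite{JL,BM,DLR}.

On the sphere, Dicke and Veseli\'c \cite{DV} obtained the constant
$(C/\rho)^{2L+1/p}$ for $\sigma$ and $p\ge1$, whatever the radius of the caps.
They raised the problem of making the radius appear as a factor in the
exponent. Theorem~\ref{sharp} does this with the optimal coefficient, and for
the largest radius, $r=\pi L$, it returns their exponent up to $\eta$. The
number $\pi/2$ comes from Beurling's theorem \cite{Be}: in $\R^d$, a set that
meets every ball of radius $r/L$, with $r<\pi/2$, controls the supremum of
bounded functions with spectrum in $\{|\xi|\le L\}$. Theorem~\ref{sharp} says
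that each further $\pi/2$ in $r$ costs one power of $\rho$. We have not found
this in the literature for $\R^d$ either.

Section~\ref{SecMain} contains the proof of Theorem~\ref{main}. Its main step
adapts the Remez inequality of Logunov and Malinnikova \cite{LM} to doubling
measures, which may be singular. Section~\ref{SecVol} contains the proof of
Theorem~\ref{sharp}, which uses several complex variables.

\section{Main Results}\label{SecMain}

As in \cite{JL,OP}, we associate to $f=\sum a_j\varphi_j\in\E_L$ the function
\[
u(x,t)=\sum a_j\cosh(\lambda_jt)\varphi_j(x).
\]
It is even in $t$, and satisfies $\Delta u+\partial_t^2u=0$ and $u(\cdot,0)=f$.

If $\partial M\ne\emptyset$ we pass, as in \cite{BM}, to the double
$\widetilde M$, whose metric is Lipschitz in boundary normal coordinates. We
extend $f$ and $u$ by odd (Dirichlet) or even (Neumann) reflection, and we add
to $\mu$ and $E$ their mirror images. For $x\in M$, the ball of $\widetilde M$
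with center $x$ and radius $s$ contains $B(x,s)$ and lies in the union of
$B(x,s)$ and its mirror image. So the extended measure is doubling. If there is
no boundary, $\widetilde M=M$. In each chart of a fixed finite atlas of
$\widetilde M$, the function $u$ solves a uniformly elliptic equation in
divergence form with Lipschitz coefficients.

\begin{lemma}\label{kernel}
Let $\chi$ be smooth, even and supported in $[-2,2]$. For every integer
$N\ge1$, the kernel of $\chi(\sqrt{-\Delta}/L)$ is bounded by
\begin{equation}\label{ker}
C_N\|\chi\|_{C^{N+2}}\,L^d(1+Ld(x,w))^{-N}.
\end{equation}
If $f\in\E_L$, $R\ge1/L$ and $|f(w)|\le(1+d(w,y)/R)^A$ on $M$, then for
$0<\epsilon\le1$
\begin{equation}\label{growth}
|u(x,t)|\le C_{A,\epsilon}\,e^{(1+\epsilon)L|t|}(1+d(x,y)/R)^A .
\end{equation}
\end{lemma}

\begin{proof}
The first estimate is standard, and we recall the argument. The heat kernel
bound gives $\sum_{\lambda_j\le\lambda}\varphi_j(x)^2\le C\lambda^d$ for
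$\lambda\ge1$. This settles the case $s:=Ld(x,w)\le1$. If $s>1$, finite
propagation speed allows us to multiply $\widehat\chi(\xi)$ by $1-\beta(\xi/s)$
without changing the kernel at $(x,w)$. Here $\beta\in C_c^\infty(-1,1)$ is even
and equals $1$ near $0$. The new multiplier is bounded by
$C_N\|\chi\|_{C^{N+2}}s^{-N}(1+|\lambda|)^{-d-1}$, and summing over the spectrum
gives \eqref{ker}.

For \eqref{growth}, take $\chi(\lambda)=\cosh(tL\lambda)\chi_0(\lambda)$, where
$\chi_0=1$ on $[-1,1]$ and $\chi_0(\lambda)=0$ for $|\lambda|\ge1+\epsilon/2$.
Then $u(\cdot,t)=\chi(\sqrt{-\Delta}/L)f$ and
$\|\chi\|_{C^{N+2}}\le C_{N,\epsilon}e^{(1+\epsilon)L|t|}$. It remains to
integrate \eqref{ker} with $N>A+d$.
\end{proof}

The case $A=0$ and the interior gradient estimate give
$|\nabla f|\le CL\sup|f|$.

\begin{proposition}\label{nec}
Part {\rm(a)} of Theorem~\ref{main} holds.
\end{proposition}

\begin{proof}
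Fix $x\in M$ and $N\ge(\gamma+1)/p$. We first find $f\in\E_L$ such that
\[
|f(w)|\le C(1+Ld(x,w))^{-N},\qquad \int|f|^p\,d\mu\ge c\,\mu(B(x,1/L)).
\]
For bounded $L$ we take $f=\varphi_1$. For large $L$, let $0\le b\le1$ be a bump
function adapted to an interior ball of radius $\Lambda/L$, at distance at most
$C\Lambda/L$ from $x$. Thus $\|\nabla b\|_2\le C(L/\Lambda)\|b\|_2$ and
$\|b\|_1\le C\|b\|_2^2$. Put $f=\chi(\sqrt{-\Delta}/L)b$, where $0\le\chi\le1$
is supported in $[-1,1]$ and equals $1$ on $[-\frac12,\frac12]$. If $\Lambda$ is
a large constant, then
\[
\|b-f\|_2\le (2/L)\|\nabla b\|_2\le\|b\|_2/2.
\]
Hence $\int fb\ge\|b\|_2^2/2$, and $|f|\ge c$ at some point of the support of
$b$. The decay of $f$ follows from \eqref{ker}. By the gradient bound,
$|f|\ge c$ on a ball of radius $c/L$ near $x$, and \eqref{doubling} gives the
lower bound for the integral.

Apply the hypothesis to $f$, and split the complement of $B(x,r/L)$ into dyadic
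annuli. By \eqref{doubling},
\[
c\,\mu(B(x,1/L))\le
CK^p\bigl(\mu(E\cap B(x,r/L))+r^{-1}\mu(B(x,1/L))\bigr).
\]
For $r=CK^p$ the last term can be absorbed. One more use of \eqref{doubling}
finishes the proof.
\end{proof}

To prove sufficiency we first localize, by means of Peetre's maximal function
\cite{P}. Fix $A=1+(\gamma+1)/p$. Given $R>0$, put
\[
f^*(x)=\max_{w\in M}|f(w)|(1+d(x,w)/R)^{-A}.
\]
We say that $f$ \emph{peaks at} $y$ if $|f(w)|\le|f(y)|(1+d(w,y)/R)^A$ for all
$w$.

\begin{lemma}\label{peak}
Suppose that whenever $f$ peaks at $y$ there is a set $F\subset E\cap B(y,TR)$
such that $\mu(F)\ge a\mu(B(y,R))$ and $|f|\ge b|f(y)|$ on $F$. Then
\[
\|f\|_{L^p(\mu)}\le\|f^*\|_{L^p(\mu)}\le C_T\,a^{-1/p}b^{-1}\|f\|_{L^p(E,\mu)}.
\]
\end{lemma}

\begin{proof}
Let $y$ attain the maximum that defines $f^*(x)$. Since
\[
1+d(x,w)/R\le(1+d(x,y)/R)(1+d(y,w)/R),
\]
$f$ peaks at $y$. This settles $p=\infty$. For $w\in F$ we have
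$1+d(x,w)/R\le(1+T)(1+d(x,y)/R)$ and $\mu(B(w,R))\le C_T\mu(B(y,R))$. Averaging
over $F$ gives
\[
f^*(x)^p\le\frac{C_T}{ab^p}\int_E
\frac{|f(w)|^p}{(1+d(x,w)/R)^{Ap}}\,\frac{d\mu(w)}{\mu(B(w,R))}.
\]
Now integrate in $x$. As $Ap>\gamma$, \eqref{doubling} gives
$\int(1+d(x,w)/R)^{-Ap}d\mu(x)\le C\mu(B(w,R))$.
\end{proof}

We turn to the local estimate. Let $f\ne0$ and work in a chart. Denote by
$S(x,s)$ the supremum of $|u|$ on the ball of $\R^{d+1}$ with center $(x,0)$ and
radius $s$, and put $n(x,s)=\log(S(x,2s)/S(x,s))$. We use two known facts about
equations with Lipschitz coefficients, valid while the balls stay in the chart.
The first is the almost monotonicity of the doubling index (\cite{GL}, see also
\cite{LM}):
\begin{equation}\label{mono}
n(x,s)\le C_0\,(n(x,s')+1),\qquad 0<2s\le s'.
\end{equation}
The second is stability in the Cauchy problem (\cite[Lemma~4.3]{Lin},
\cite[Theorem~1.7]{ARRV}). For some $\alpha\in(0,1)$,
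\begin{equation}\label{cauchy}
S(x,s/4)\le C\Bigl(\sup_{|x'-x|<s}|f(x')|\Bigr)^{\alpha}S(x,2s)^{1-\alpha}.
\end{equation}
In this form we have used that $u$ is even in $t$, so that its normal derivative
vanishes, and we have bounded the tangential derivatives by interpolation with
the interior $C^{1,1/2}$ estimate.

Cubes will be half-open. A cube $q$ of side $\ell\le1$ is \emph{admissible} if
the chart contains all balls of radius $8d\ell$ centered in $q$. We set
\[
H(q)=\sup_q|f|,\qquad N(q)=1+\sup\{n(x,s):x\in q,\ 0<s\le d\ell\}.
\]
Both quantities decrease when we pass to a subcube. By \eqref{mono} with
$s'=2d\ell$,
\begin{equation}\label{Nq}
N(q)\le C+C\log\bigl(\sup_{x\in q}S(x,4d\ell)/H(q)\bigr).
\end{equation}

The next result follows the scheme of \cite{LM}, and its second step is a
version of the hyperplane lemma of \cite{Lo}. The point is that a single good
subcube in each generation is enough, so that only the doubling property of
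$\mu$ is needed.

\begin{proposition}\label{remez}
There is $\beta>0$, depending only on $M$ and $D$, such that for every
admissible cube
\[
\int_q\bigl(H(q)/|f|\bigr)^{\beta/N(q)}d\mu\le C\mu(q).
\]
\end{proposition}

\begin{proof}
Write $N=N(q)$.

\emph{Step 1.} If $q'\subset q$ is a cube of side $\ell'$ and $x\in q$, then
\begin{equation}\label{sub}
H(q')\ge\exp\bigl(-CN\log(2\ell/\ell')\bigr)\,S(x,d\ell).
\end{equation}
Indeed, let $x'$ be the center of $q'$. Since
$S(x',\ell'/8)\ge e^{-3N}S(x',\ell')$, inequality \eqref{cauchy} with
$s=\ell'/2$ gives $H(q')\ge e^{-CN}S(x',\ell')$. At most $\log_2(4d\ell/\ell')$
further doublings lead to $S(x',2d\ell)\ge S(x,d\ell)$.

\emph{Step 2.} Divide $q$ into $J^d$ equal children, where $J$ is a power of
$2$. We claim that, for suitable constants $N_0$ and $J$, some child $q'$
satisfies
\begin{equation}\label{marked}
N(q')\le N/2\quad\text{if }N\ge N_0,\qquad\quad
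\inf_{q'}|f|\ge H(q)/2\quad\text{if }N<N_0.
\end{equation}
Let $N\ge N_0$ and suppose that $N(q')>N/2$ for all children. Then each child
contains a point $x$ with $n(x,s)>N/2-1$ for some $s\le d\ell/J$. If $N_0$ is
large, \eqref{mono} gives $n(x,s')\ge N/(4C_0)$ for $2d\ell/J\le s'\le d\ell$.
Therefore
\[
H(q')\le S(x,2d\ell/J)\le e^{-(\log_2J-1)N/(4C_0)}S(x,d\ell)
\le e^{-(\log_2J-1)N/(4C_0)}e^{CN}H(q),
\]
where the last step is \eqref{sub} for $q$ itself. For large $J$ this gives
$H(q')<H(q)$ for every child, which is absurd.

If $N<N_0$, then \eqref{sub} and the gradient estimate give
$|\nabla f|\le Ce^{CN_0}H(q)/\ell$ on $q$. For large $J$ we can take a child
with $H(q')=H(q)$. This proves the claim.

\emph{Step 3.} Iterate the subdivision, and in each cube mark one child
satisfying \eqref{marked}. By doubling, each child carries at least a fixed
fraction $\theta>0$ of the measure of its parent. Choose $x\in q$ at random with
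law $\mu/\mu(q)$, and let $q=q_0\supset q_1\supset\cdots$ be the cubes that
contain $x$. Put $k_0=0$, and let $k_1<k_2<\cdots$ be the indices for which
$q_k$ is marked. The waiting times $T_j=k_{j+1}-k_j$ satisfy
$\mathbb P(T_j>n)\le(1-\theta)^n$.

Let $i\ge1$ be the first index with $N(q_{k_i-1})<N_0$. For $j<i$ and
$k\ge k_j$ we have $N(q_k)\le2^{-j}N$. In particular $i$ is finite, because
$N(q_k)\ge1$. Moreover $|f(x)|\ge H(q_{k_i-1})/2$, and \eqref{sub} gives
$H(q_{k+1})\ge e^{-C_1N(q_k)}H(q_k)$. Hence
\[
\log\frac{H(q)}{|f(x)|}\le\log2+C_1N\sum_{j\ge0}2^{-j}T_j .
\]
By convexity,
$\exp(\kappa\sum_j2^{-j-1}T_j)\le\sum_j2^{-j-1}e^{\kappa T_j}$. The right-hand
side has bounded expectation if $e^\kappa(1-\theta)<1$. We take
$\beta=\kappa/(2C_1)$.
\end{proof}

\begin{proposition}\label{suf}
Part {\rm(b)} of Theorem~\ref{main} holds.
\end{proposition}

\begin{proof}
Let $E$ be $(R,\rho)$-dense, with $R=r/L$. Suppose first that $R\le R_1$, a
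small constant. Let $f$ peak at $y$, with $|f(y)|=1$. Choose an admissible cube
$q\supset B(y,R)$ of side comparable to $R$. Then $H(q)\ge1$, and \eqref{growth}
and \eqref{Nq} give $N(q)\le Cr$. By Proposition~\ref{remez},
\[
\mu(\{x\in q:|f(x)|<b\})\le Cb^{c/r}\mu(B(y,R)),\qquad 0<b<1.
\]
For $b=(c\rho)^{Cr}$ this is at most half of $\mu(E\cap B(y,R))$.
Lemma~\ref{peak} applies with $a=\rho/2$ and gives
\begin{equation}\label{star}
\|f^*\|_{L^p(\mu)}\le(C/\rho)^{Cr}\|f\|_{L^p(E,\mu)}.
\end{equation}

Now let $R>R_1$, so that $L\le Cr$ and $\mu(E)\ge c\rho\mu(M)$. Normalize
$\sup|f|=1$, and cover $\widetilde M$ by the interiors of finitely many fixed
admissible cubes. If one of them has $H(q)\ge e^{-Cr}$, then $N(q)\le C'r$ by
\eqref{growth} and \eqref{Nq}. By \eqref{sub}, every cube of the covering whose
interior meets that of $q$ then has $H\ge e^{-C''r}$. Since $\widetilde M$ is
connected, all the cubes have $H\ge e^{-Cr}$ and $N\le Cr$. One of them
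satisfies $\mu(E\cap q)\ge c\rho\mu(M)$. By Proposition~\ref{remez},
$|f|\ge(c\rho)^{Cr}$ on half of $E\cap q$, and the result follows.
\end{proof}

For the lower bound we produce zeros of high order by counting dimensions.

\begin{proposition}\label{opt}
Part {\rm(c)} of Theorem~\ref{main} holds.
\end{proposition}

\begin{proof}
Here $R=r/L$ is small. Let $\{x_j\}$ be a maximal $R/4$-separated set of points
at distance at least $R/4$ from $\partial M$. It has at most $CR^{-d}$ elements,
and every ball of radius $R$ contains some $B(x_j,R/2)$. So
$E=\bigcup_jB(x_j,\delta R)$ is $(R,\rho)$-dense for
$\delta=(C\rho)^{1/\gamma}$.

By Weyl's law $\dim\E_L\ge cL^d$. Vanishing to order $k$ at a point imposes at
most $k^d$ linear conditions. Hence for $k=\lfloor cr\rfloor$ there is a nonzero
$f\in\E_L$ that vanishes to order $k$ at every $x_j$. At $t=0$ we have
$\partial_t^{2i}u=(-\Delta)^if$ and $\partial_t^{2i+1}u=0$, so $u$ vanishes to
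order $k$ at $(x_j,0)$. Thus $\limsup_{s\to0}n(x_j,s)\ge k\log2$. Since $r$ is
large, \eqref{mono} gives $n(x_j,s)\ge cr$ for all $s\le R$. For
$x\in B(x_j,\delta R)$ it follows that
\[
|f(x)|\le(C\delta)^{cr}S(x_j,R)\le(C\delta)^{cr}e^{Cr}f^*(x),
\]
where we applied \eqref{growth} to $f/f^*(x)$. By \eqref{star} for the set $M$,
we have $\|f^*\|_{L^p(\mu)}\le e^{Cr}\|f\|_{L^p(\mu)}$. Therefore
$\|f\|_{L^p(E,\mu)}\le(C\delta)^{cr}\|f\|_{L^p(\mu)}$.
\end{proof}

This completes the proof of Theorem~\ref{main}. For its last assertion, note
that density with $r<1$ implies density with $r=1$, by \eqref{doubling}.

\section{Volume measure case}\label{SecVol}

The plan is to find a holomorphic function $g$ that plays the role of a root of
$f$, and whose frequency is just below Beurling's threshold. Then $g$ stays away
from zero on a whole ball of radius $R$, and a negative power of $|f|$ is
integrable on a complex neighborhood of that ball. This use of $L^2$ estimates
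goes back to Bombieri \cite{Bo}. We must then pass from complex to real
integrability without loss in the exponent, and we begin with this step.

We write $\D^d$ for the unit polydisc, $\B(z,s)$ for balls of $\C^d$, and
$I=[-1,1]^d$.

\begin{lemma}\label{harnack}
Let $h$ be holomorphic and zero-free on $\D^k$, with $|h|\le1$, and let
$0<\epsilon\le1/2$. Then $|h(w)-h(0)|\le\frac18\max(|h(0)|,\epsilon)$ on
$\kappa\D^k$, where $\kappa=c/\log(1/\epsilon)$.
\end{lemma}

\begin{proof}
Carath\'eodory's inequality on complex lines gives
$|\log h(w)-\log h(0)|\le4\kappa\log(1/|h(0)|)$. If $|h(0)|\ge\epsilon/32$ this
is at most $24c$, which suffices for small $c$. Otherwise
$|h(w)|\le(\epsilon/32)^{1-4\kappa}\le\epsilon/16$.
\end{proof}

\begin{lemma}\label{disc}
Let $n\ge2$, let $P\ne0$ be a polynomial on $\C^d$ of degree at most $n$, and
let $F\subset I$ be a Borel set with $|F|\ge e^{-n}$. There is an injective
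holomorphic map $\Phi:\D^d\to\C^d\setminus\{P=0\}$ such that
\[
\Phi(0)\in F,\qquad\Phi(\D^d)\subset\Phi(0)+\D^d,\qquad
|\det\Phi'(0)|\ge n^{-C_d}|F|.
\]
\end{lemma}

\begin{proof}
For $d=1$, choose $x\in F$ at distance at least $|F|/(4n)$ from the zeros of
$P$, and put $\Phi(z)=x+|F|z/(4n)$. We continue by induction, writing
$z=(z_1,z')$.

Let $F_\delta$ be the set of $x'$ for which the slice $\{x_1:(x_1,x')\in F\}$
has length greater than $\delta$. Then $|F|=\int_0^2|F_\delta|\,d\delta$, and
the range $\delta<2^{-d}|F|$ contributes at most $|F|/2$. So there is
$\delta\in[2^{-d}|F|,2]$ with $\delta|F_\delta|\ge c|F|/n$.

Let $P_0$ be the square-free part of $(z_1-2)(z_1-3)P$. Let $P_1(z')$ be the
resultant of $P_0$ and $\partial_{z_1}P_0$ with respect to $z_1$. It is a
nonzero polynomial of degree at most $2(n+2)^2$, and it is divisible by the
leading coefficient of $P_0$ in $z_1$. Apply the induction hypothesis to $P_1$
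and $F_\delta$, with $Cn^2$ in place of $n$, and call the resulting map $\Psi$.
Since $P_1\circ\Psi$ has no zeros, the roots of $P_0(\cdot,\Psi(w))$ are
holomorphic functions $\zeta_j(w)$ on $\D^{d-1}$ that never coincide. There are
at most $n+2$ of them. Put $\delta'=\delta/(4n+8)\le1/8$, and choose $x_1$ with
$(x_1,\Psi(0))\in F$ and
\[
\Delta_j:=|x_1-\zeta_j(0)|\ge\delta'\quad\text{for all }j.
\]
Number the roots so that $\Delta_1$ is the smallest. Then $|\zeta_1(0)|\le4$.

Two of the roots are the constants $2$ and $3$, and the others omit these two
values. By Montel's theorem they belong to a fixed family that is equicontinuous
for the spherical metric. So on a fixed polydisc $c\D^{d-1}$ we have
\[
|\zeta_j(w)-\zeta_j(0)|\le1/4\ \text{ if }|\zeta_j(0)|\le5,\qquad
|\zeta_j(w)|>4\ \text{ otherwise}.
\]
For $j\ne1$ of the first kind, $h_j=\zeta_j-\zeta_1$ is zero-free and bounded by
$10$ there, and $|h_j(0)|\le2\Delta_j$. Since $\log(1/\delta')\le Cn$,
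Lemma~\ref{harnack} gives $|h_j(w)-h_j(0)|\le\Delta_j/4$ on $\kappa\D^{d-1}$,
with $\kappa=c/n$. Define
\[
\Phi(z,w)=\bigl(x_1+\zeta_1(\kappa w)-\zeta_1(0)+\delta'z/4,\ \Psi(\kappa w)\bigr).
\]
The first coordinate is within $1/2$ of $x_1$, so it avoids the roots of the
second kind. Its difference with a root $\zeta_j(\kappa w)$ of the first kind is
\[
(x_1-\zeta_j(0))-(h_j(\kappa w)-h_j(0))+\delta'z/4,
\]
where $h_1=0$, and this has modulus at least $\Delta_j/2$. Thus $P\circ\Phi$ has
no zeros. Finally, $\Phi$ is injective and
$|\det\Phi'(0)|=\frac14\delta'\kappa^{d-1}|\det\Psi'(0)|\ge n^{-C}|F|$.
\end{proof}

For a single analytic function, the real integrability exponent is at least the
complex one, as one sees by resolution of singularities \cite{Sa}. We need a
version that is uniform and holds for plurisubharmonic functions.

\begin{proposition}\label{real}
Let $\psi\le0$ be plurisubharmonic on $\Omega=4\D^d$, with
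$\int_\Omega e^{-2\psi}\le\Lambda$. Then for $0<\eta<1$ and $t\ge0$,
\[
|\{x\in I:\psi(x)<-t\}|\le C(d,\Lambda,\eta)\,e^{-(1-\eta)t}.
\]
\end{proposition}

\begin{proof}
We may assume that $t$ is large. Let $F$ be the set in question, and put
$t'=(1-\eta/2)t$. We use Demailly's approximation \cite{D1}. Given $m\ge2$, let
$(G_j)$ be an orthonormal basis of the holomorphic functions in
$L^2(\Omega,e^{-2m\psi})$, and let $W=\sum|G_j|^2$. The Ohsawa-Takegoshi theorem
and the mean value inequality give
\begin{equation}\label{dem}
c\,e^{2m\psi(z)}\le W(z)\le
C\delta^{-2d}\exp\bigl(2m\sup_{\B(z,\delta)}\psi\bigr),
\qquad\B(z,\delta)\subset\Omega,
\end{equation}
with constants depending only on $d$.

\emph{Step 1.} We claim that, for a suitable $m=m(d,\eta)$, we have
$W^{1/2}\le e^{-mt'}$ on $F$ outside a set of measure $Ce^{-2t}$.

Put $\delta=e^{-bt}$, with $b$ to be chosen. Cover $I$ by real balls $B$ of
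radius $\delta$, centered in $I$ and with bounded overlap. Discard those with
$|F\cap B|<e^{-2t}|B|$. For a remaining ball, with center $x_0$, let
$v(s)=\sup_{\B(x_0,s)}\psi$. Brudnyi's inequality \cite[Theorem~1.2]{Br} gives
\[
v(2\delta)\le\sup_{F\cap B}\psi
+C_d\bigl(v(4\delta)-v(2\delta)\bigr)\log\frac{C_d|B|}{|F\cap B|}.
\]
(It is stated in \cite{Br} with $\sup_B\psi$ on the left. The two-constants
theorem gives $v(2\delta)\le\sup_B\psi+C_d(v(4\delta)-v(2\delta))$, since $B$ is
not pluripolar.) The function $v$ is convex in $\log s$, and $v(1)\le0$. So
either $v(2\delta)\le-t$, or $v(4\delta)-v(2\delta)\le C_d/b$. In both cases
$v(2\delta)\le-t+C_dt/b$. By \eqref{dem}, on $B$ we have
\[
\frac1{2m}\log W\le-t+\frac{C_dt}b+\frac{dbt+C_d}m.
\]
Choosing first $b$ and then $m$ large proves the claim. From now on constants
may depend on $m$ and $\Lambda$.

\emph{Step 2.} Let $F'=\{x\in I:W^{1/2}\le e^{-mt'}\}$. Consider
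$G=\sum\xi_jG_j$, where the $\xi_j$ are independent standard complex Gaussian
variables. Almost surely $G$ is holomorphic on $\Omega$, and $G(z)$ is Gaussian
with variance $W(z)$. By \eqref{dem},
\[
\mathbb E\int_{\frac72\D^d}|G|^2\le C,\qquad
\mathbb E\int_\Omega|G|^{-2/m}=\Gamma(1-\tfrac1m)\int_\Omega W^{-1/m}\le C.
\]
Also $\mathbb E\int_{F'}|G|^2\le e^{-2mt'}|F'|$. By Markov's inequality there
are a realization $G$ and a set $F''\subset F'$, with $|F''|\ge|F'|/2$, such
that
\[
\sup_{3\D^d}|G|\le C,\qquad\int_\Omega|G|^{-2/m}\le C,\qquad
\sup_{F''}|G|\le Ce^{-mt'}.
\]

\emph{Step 3.} Truncating the Taylor series of $G$, we find a polynomial
$P\ne0$ of degree at most $n=\lceil Cmt\rceil\ge mt$ with $|G-P|\le e^{-mt}$ on
$2\D^d$. If $|F''|<e^{-n}$ we are done. Otherwise let $\Phi$ be given by
Lemma~\ref{disc} for $P$ and $F''$. The function $P\circ\Phi$ is bounded and
zero-free, and $|P(\Phi(0))|\le Ce^{-mt'}$. By Lemma~\ref{harnack},
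$|G\circ\Phi|\le Ce^{-mt'}$ on $\kappa\D^d$, with $\kappa=c/n$. Since $\Phi$ is
injective and $|\det\Phi'|^2$ is plurisubharmonic,
\[
C\ge\int_{\Phi(\kappa\D^d)}|G|^{-2/m}
\ge c\,e^{2t'}\kappa^{2d}|\det\Phi'(0)|^2\ge c\,e^{2t'}n^{-C}|F''|^2 .
\]
So $|F''|\le Ct^Ce^{-t'}$, and Step 1 completes the proof.
\end{proof}

We shall use the following classical inequality. If $g$ is entire of exponential
type at most $\tau$ on $\C$, and $|g(0)|=\sup_\R|g|$, then
\begin{equation}\label{cos}
|g(x)|\ge|g(0)|\cos\tau x,\qquad x\in\R,\ \tau|x|\le\pi/2 .
\end{equation}
To see this, assume $g(0)=1$ and integrate the inequality
$h'^2+\tau^2h^2\le\tau^2$ of \cite[\S11.4]{Boas}, where $h$ is the real part of
$g|_\R$.

\begin{proposition}\label{euclid}
Let $0<\tau<\pi/2$ and $A\ge0$. There are $C$ and $T$, depending only on $d$,
$\tau$ and $A$, with the following property. Let $r\ge1$, and let $F$ be an
entire function on $\C^d$ such that $|F(0)|=1$, $|F(x)|\le(1+2|x|)^A$ on $\R^d$,
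and $|F(z)|e^{-r|\Im z|}$ grows at most polynomially. Then there is a ball
$B=B(x_1,1)\subset\R^d$, with $|x_1|\le T$, such that
\[
|\{x\in B:|F(x)|<e^{-rt}\}|\le Ce^{-\tau t},\qquad t\ge0.
\]
\end{proposition}

\begin{proof}
Let $x\in\R^d$ and let $\nu\in\R^d$ be a unit vector. Apply the
Phragm\'en-Lindel\"of principle in the upper half-plane to
$F(x+\zeta\nu)e^{ir\zeta}(\zeta+i(1+|x|))^{-A}$. It gives
$|F(z)|\le C(1+|z|)^Ae^{r|\Im z|}$, with $C=C(A)$. So $\psi=r^{-1}\log|F|$
satisfies
\[
\psi(0)=0,\qquad\psi(z)\le|\Im z|+C\log(2+|z|).
\]

Fix $\tau<\tau_1<\tau_2<\pi/2$. Ohsawa's extension theorem \cite{O}, applied to
the point $0\in\C^d$ and the weight $2\tau_1\psi$, provides an entire function
$g$ with
\begin{equation}\label{ohsawa}
g(0)=1,\qquad\int_{\C^d}|g|^2e^{-2\tau_1\psi}(1+|z|^2)^{-d-1}\le C_d .
\end{equation}
By the mean value inequality, $|g(z)|\le C(1+|z|)^{A'}e^{\tau_1|\Im z|}$, where
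$A'=A'(A,d)$. Fix an integer $k>A'$, let $\epsilon=(\tau_2-\tau_1)/(k\sqrt d)$,
and put
\[
g_1(z)=g(z)\prod_{j=1}^d\Bigl(\frac{\sin\epsilon z_j}{\epsilon z_j}\Bigr)^k .
\]
Then $g_1(0)=1$ and $|g_1(x)|\le C(1+|x|)^{A'-k}$ on $\R^d$. So $|g_1|$ attains
its maximum over $\R^d$ at a point $x_1$ with $|x_1|\le T$. On each real line
through $x_1$, the function $g_1$ has type at most $\tau_2$. By \eqref{cos},
$|g|\ge|g_1|\ge\cos\tau_2$ on $B=B(x_1,1)$.

Cauchy's estimates now give $|g|\ge c$ on a complex neighborhood $U$ of $B$ of
fixed width. By \eqref{ohsawa}, $\int_Ue^{-2\tau_1\psi}\le C$, and also
$\psi\le C$ on $U$. Cover $B$ by a bounded number of small cubes, and apply
Proposition~\ref{real}, rescaled, to $\tau_1(\psi-C)$ on each of them.
\end{proof}

For large caps we need a global version. Now the degree of $g$ has to be an
integer, and some care is needed to lose nothing by rounding.

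\begin{proposition}\label{cap}
Let $0<R_0\le R\le\pi$ and $0<\tau<\pi/2$. Let $Q\in\Pi_L$ with
$\max_{\S^d}|Q|=1$. There is a cap $B$ of radius $R$ such that
\[
\sigma(\{x\in B:|Q(x)|<e^{-LRt}\})\le C(d,R_0,\tau)\,e^{-\tau t},\qquad t\ge0.
\]
\end{proposition}

\begin{proof}
We may assume that $L$ is an integer. Let $X_d$ be the projective quadric
$z_1^2+\dots+z_{d+1}^2=z_0^2$, whose real points form $\S^d$. Sections of
$\OO(m)$ on $X_d$ are given by polynomials of degree at most $m$. We use the
Fubini-Study norm $\|\cdot\|$, scaled to agree with the modulus on $\S^d$, and
denote by $\omega$ its curvature on $\OO(1)$. Every affine point of $X_d$ lies
on a complexified great circle, on which $Q$ is a trigonometric polynomial of
degree at most $L$. This gives $|Q(z)|\le(2|z|)^L$. So $\phi=L^{-1}\log\|Q\|$ is
at most $C$ on $X_d$. After a rotation, $\phi(y)=0$ at the north pole $y$.

Fix $\tau<\tau_1<\tau_2<\pi/2$, and put $s=\tau_1/R$ and
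$m=\lfloor\tau_2/R\rfloor$. Then $m$ is bounded and $m+1-s\ge c$. Suppose that
$d\ge2$. We claim that there is a section $g$ of $\OO(m)$ with
\begin{equation}\label{proj}
\|g(y)\|=1,\qquad\int_{X_d}\|g\|^2e^{-2s\phi}\le C.
\end{equation}

We use the Ohsawa-Takegoshi-Manivel theorem (\cite{Ma}, \cite[Chapter~13]{D2}).
Let $Y$ be a smooth hypersurface in a projective manifold $Z$, and let
$\mathcal N$ be a line bundle with a singular metric of curvature at least
$c\,\omega$. Then every $L^2$ section of
$K_Z\otimes\OO(Y)\otimes\mathcal N$ on $Y$ extends to $Z$, and its norm grows at
most by a factor depending on $Z$, $Y$, $\omega$ and $c$.

We extend step by step along a fixed flag
\[
\{y\}\subset\mathbb P^1\subset X_2\subset X_3\subset\dots\subset X_d,
\]
where $X_j$ is the complexification of a great $j$-sphere through $y$, and
$\mathbb P^1$ is a ruling of $X_2\cong\mathbb P^1\times\mathbb P^1$. Write
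$\OO(m)=K_Z\otimes\OO(Y)\otimes\mathcal N$ at each step. Then
$\mathcal N=\OO(m+1)$ on $\mathbb P^1$, $\mathcal N=\OO(m+1,m+2)$ on $X_2$, and
$\mathcal N=\OO(m+j-1)$ on $X_j$ for $j\ge3$. In each case the standard metric
multiplied by $e^{-2s\phi}$ has curvature at least $(m+1-s)\omega$. This proves
\eqref{proj}.

Let $B$ be the cap of radius $R$ centered at a maximum point of $|g|$ on $\S^d$.
Since $mR\le\tau_2$, inequality \eqref{cos} on great circles gives
$|g|\ge\cos\tau_2$ on $B$. By \eqref{proj}, $g$ lies in a bounded subset of a
finite-dimensional space. Hence $\int_Ue^{-2s\phi}\le C$ on a complex
neighborhood $U$ of $B$ of fixed width. We conclude by applying
Proposition~\ref{real} to $sL^{-1}\log|Q|-C$, in holomorphic charts that send
$\S^d$ into $\R^d$.

If $d=1$, then $X_1\cong\mathbb P^1$ and $\OO(1)=\OO_{\mathbb P^1}(2)$. We take
instead a section of $\OO_{\mathbb P^1}(k)$, with $k=\lfloor2\tau_2/R\rfloor$.
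Since $k+1-2s\ge c$, one extension from $y$ gives \eqref{proj}. On the circle,
$\|g\|$ is the modulus of a function of the angle of type $k/2\le\tau_2/R$, and
we finish in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Put $R=r/L$, $R'=(1+\eta/3)R$ and $r'=LR'$. Fix $\tau<\pi/2$ such that
$r'/\tau\le(1+\eta)2r/\pi$. Constants may now depend on $\eta$.

(a) Let $E$ be $(R,\rho)$-dense. Suppose that $Q\in\Pi_L$ peaks at $y$, with
$|Q(y)|=1$. For $v$ in the tangent space at $y$, identified with $\R^d$, put
\[
F(v)=Q(\exp_y(R'v)),\qquad \exp_yv=y\cos|v|+v\,\frac{\sin|v|}{|v|}.
\]
This is an entire function of $v$. Since $|\Im\sqrt{v\cdot v}|\le|\Im v|$, it
satisfies the hypotheses of Proposition~\ref{euclid} with $r'$ in place of $r$.
Let $B(x_1,1)$ be the ball that the proposition provides. If
$R\le R_0(d,p,\eta)$, the map $v\mapsto\exp_y(R'v)$ is so close to a similarity
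on $\{|v|\le T+1\}$ that the image of $B(x_1,1)$ contains a cap $B$ of radius
$R$. Thus
\[
\sigma(\{x\in B:|Q(x)|<e^{-r't}\})\le Ce^{-\tau t}\sigma(B).
\]
Choose $t$ so that $Ce^{-\tau t}=\rho/2$. Then $|Q|\ge(\rho/2C)^{r'/\tau}$ on a
subset of $E\cap B$ of measure at least $\rho\sigma(B)/2$. Lemma~\ref{peak}
gives (a).

If $R>R_0$, Proposition~\ref{cap} shows in the same way that
$|Q|\ge(c\rho)^{r/\tau}\max|Q|$ on a subset of $E$ of measure at least $c\rho$.
This gives (a) directly.

(b) Let $\theta$ be the distance to the north pole. Put $a=1-\eta/2$,
$m=\lceil\pi/(2aR)\rceil$ and $k=\lfloor(1-\eta)2r/\pi\rfloor$, and define
\[
Q=\cos^km\theta,\qquad E=\{|\cos m\theta|\le\delta\}.
\]
For small $R$ we have $km\le L-d$, so $Q\in\E_L$. Every point is within $aR$ of
a zero $x_0$ of $\cos m\theta$. So every cap of radius $R$ contains such a cap
$B(x_0,\eta R/4)$. The point $x_0$ is at distance at least $R/3$ from the poles,
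and $E$ contains the band $|\theta-\theta(x_0)|\le\delta/m$. Hence $E$ is
$(R,c\delta)$-dense. On the other hand $\sigma(E)\le C\delta$, so that
\[
\|Q\|_{L^p(E)}\le C\delta^{k+1/p},\qquad\|Q\|_{L^p(\S^d)}\ge c\,2^{-k}.
\]
Taking $\delta=C\rho$ gives (b).

(c) Fix $r$ and $\rho$. For the upper bound, consider a sequence $L\to\infty$
and functions $f\in\E_L$ that peak at points $y$, with $|f(y)|=1$. Take
coordinates on $\widetilde M$ centered at $y$ and orthonormal at $y$, and dilate
them, together with $t$, by $1/R'$. By \eqref{growth} and interior estimates, a
subsequence of the extensions $u$ converges locally uniformly to a harmonic
function $U$ on $\R^{d+1}$. It is even in $t$, and for every $\epsilon>0$
\[
|U(v,t)|\le C_\epsilon\, e^{(1+\epsilon)r'|t|}(1+|v|)^A.
\]
Let $F=U(\cdot,0)$. Then $\widehat U(\xi,t)=\cosh(t|\xi|)\widehat F(\xi)$, and
letting $t\to\infty$ shows that $\widehat F$ is supported in $\{|\xi|\le r'\}$.
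By the Paley-Wiener-Schwartz theorem, Proposition~\ref{euclid} applies to $F$
with $r'$ in place of $r$. Choose $t$ with $Ce^{-\tau t}=c\rho$, for a small
$c$. For large $L$ in the subsequence, the image of $B(x_1,1)$ contains a ball
of radius $R$. By uniform convergence, $|f|\ge\frac12e^{-r't}$ on this ball,
except on a part of relative volume at most $\rho/4$.

The sequence was arbitrary. So for all $L\ge L_0$ the hypothesis of
Lemma~\ref{peak} holds for every $f\in\E_L$ and every $(R,\rho)$-dense set, with
volume fraction $c\rho$ and $b=(c\rho)^{r'/\tau}$. This gives the upper bound.

For the lower bound, let $a$ and $k$ be as in (b). Fix a nonzero real Schwartz
function $h$ with spectrum in $\{|\xi|\le\eta/4\}$, and put
\[
F(v)=h(v)\cos^k\frac{\pi v_1}{2a},\qquad
E_\infty=\Bigl\{\Bigl|\cos\frac{\pi v_1}{2a}\Bigr|\le\delta\Bigr\}\cup\{|v|>T\}.
\]
The spectrum of $F$ lies in a ball $\{|\xi|\le r_1\}$ with $r_1<r$. We have
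$\|F\|_p\ge c\,2^{-k}$, and $\|F\|_{L^p(E_\infty)}\le C\delta^{k+1/p}$ if $T$ is
large in terms of $\delta$ and $k$.

Let $F_L$ be $F$ transplanted by $v\mapsto\exp_y(Rv)$, at an interior point $y$,
and multiplied by a fixed cutoff equal to $1$ near $y$. Choose $r_1<r_2<r$ and
put $f_L=\chi(\sqrt{-\Delta}/L)F_L\in\E_L$, where $0\le\chi\le1$ is supported in
$[-1,1]$ and equals $1$ on $[-r_2/r,r_2/r]$. For every $j$,
\[
\limsup_{L\to\infty}R^{-d/2}\|F_L-f_L\|_2\le r_2^{-2j}\|\Delta^jF\|_2
\le(r_1/r_2)^{2j}\|F\|_2 ,
\]
so this limit is zero. By Lemma~\ref{kernel}, $F_L$ and $f_L$ are
$O((1+d(\cdot,y)/R)^{-N})$ for all $N$, and their gradients are $O(1/R)$. Hence
also $R^{-d/p}\|F_L-f_L\|_p\to0$. Let $E$ consist of the image of
$E_\infty\cap\{|v|\le T\}$ and the complement of $B(y,TR)$. For large $L$ it is
$(R,c\delta)$-dense, and $f_L$ gives the lower bound, with $\delta=C\rho$.
\end{proof}

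\begin{remark}
Proposition~\ref{euclid} and Lemma~\ref{peak} also give the bound in (a) for
functions on $\R^d$ with spectrum in $\{|\xi|\le L\}$, for all $r\ge1$. The
function $F$ in (c) shows that $2/\pi$ is optimal there too. So it is the best
coefficient of $r$ in Kovrijkine's theorem as stated in the introduction.
\end{remark}

\begin{remark}
Let $\mu$ be a doubling measure on $\S^d$ such that
$\mu(F)/\mu(B)\le C(\sigma(F)/\sigma(B))^\alpha$ for all caps $B$ and all Borel
sets $F\subset B$. Every $A_\infty$ weight satisfies this for some $\alpha>0$,
and the $RH_\infty$ weights considered in \cite{MO} satisfy it with $\alpha=1$.
Applying this inequality to the sublevel sets in the proof of (a) gives the
exponent $(1+\eta)2r/(\pi\alpha)+1/p$ for $\mu$.
\end{remark}

\end{document}
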